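\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, thmtools, thm-restate, enumitem, fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\declaretheorem[name=Theorem, style=plain, numberwithin=section]{theorem}
\declaretheorem[name=Lemma, style=plain, sharenumber=theorem]{lemma}
\declaretheorem[name=Corollary, style=plain, sharenumber=theorem]{corollary}
\declaretheorem[name=Proposition, style=plain, sharenumber=theorem]{proposition}
\declaretheorem[name=Definition, style=definition, sharenumber=theorem]{definition}
\declaretheorem[name=Remark, style=remark, sharenumber=theorem]{remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Van}{Van}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}

\begin{document}
\title{Weights of the Leopoldt points on Fermat curves of odd degree}
\author{Claude}
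\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fermat curve of degree $n \ge 5$ has $3n^{2}$ Weierstrass points known as
Leopoldt points. For odd $n$, Towse showed that their weight is at least
$(n-1)(n-3)/8$, and equality has been checked in small degrees. We prove
equality, and find the gap sequence, for every $n$ of the form $2^{L}-1$. We also
prove that the weight is $n^{2}/8 + O(n^{1+\varepsilon})$ for almost all
$n \equiv 3 \pmod 4$, and that it is $O(n^{2+\varepsilon})$ for almost all odd
$n$.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

\begin{definition}
Let $\mathcal{C}$ be a smooth projective curve of genus $g \ge 2$ in
characteristic zero, and let $P$ be a geometric point of $\mathcal{C}$. The
nonzero regular differentials on $\mathcal{C}$ vanish at $P$ to exactly $g$
different orders $o_{0} < \dots < o_{g-1}$. The integers $o_{i}+1$ are the
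\emph{gaps} at $P$, and the \emph{weight} of $P$ is
\[
\wt(P) := \sum_{i=0}^{g-1} (o_{i} - i).
\]
Points of positive weight are \emph{Weierstrass points}.
\end{definition}

The total weight is classical.

\begin{theorem}[Hurwitz]
\label{Theorem:Hurwitz}
The weights of the points of $\mathcal{C}$ add up to $g^{3}-g$.
\end{theorem}

We are concerned with how this total is shared out on a Fermat curve.

\begin{definition}
For $n \ge 5$, let $F_{n}$ be the complex plane curve $X^{n}+Y^{n}+Z^{n}=0$, of
genus $g = (n-1)(n-2)/2$. Its \emph{cusps} are the $3n$ points with $XYZ=0$. Its
\emph{Leopoldt points} are the $3n^{2}$ points at which two of $X^{n}$, $Y^{n}$,
$Z^{n}$ are equal. The Leopoldt points form one orbit under permuting the
coordinates and scaling them by $n$th roots of unity, so they have a common
weight, which we denote by $w_{n}$.
\end{definition}

Hasse \cite{Hasse} proved that each cusp has weight $(n-1)(n-2)(n-3)(n+4)/24$.
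Leopoldt found that $w_{n}>0$; see \cite{Rohrlich}. A Leopoldt point is fixed by
an involution, and this gives a quantitative statement.

\begin{theorem}[Towse \cite{Towse97}]
\label{Theorem:Towse}
We have $w_{n} \ge (n-1)(n-3)/8$ for odd $n$, and $w_{n} \ge (n-2)(n-4)/8$ for
even $n$.
\end{theorem}

It is an open problem to determine $w_{n}$, and in particular to decide whether
these bounds are always attained. Our main result solves it for an infinite set
of degrees.

\begin{restatable}{theorem}{MainTheorem}
\label{Theorem:Main}
Suppose that $n = 2^{L}-1$ with $L \ge 3$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item The gaps at a Leopoldt point of $F_{n}$ are the positive odd integers less
than $(n-1)^{2}/2$ and the positive even integers not exceeding $(n-1)(n-3)/2$.
\item The weight of a Leopoldt point is $w_{n} = (n-1)(n-3)/8$.
\end{enumerate}
\end{restatable}

Towse verified equality in Theorem~\ref{Theorem:Towse} for $n \le 8$ in
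\cite{Towse97} and for $n = 9, 10$ in \cite{Towse00}; see also the account in
\cite{LaingSingerman}. As far as we know, $w_{n}$ has previously been found only
by computation in individual small degrees. Kikuchi \cite{Kikuchi} gives a lower
bound for the fixed points of an involution of any smooth plane curve, and an
upper bound for arbitrary points of such a curve. The upper bounds for $w_{n}$
that we have found in the literature are of order $n^{4}$, as is the bound
$(g^{3}-g)/(3n^{2})$ from Theorem~\ref{Theorem:Hurwitz}.

To bound $w_{n}$ from above, one has to control two Wronskians of size about
$n^{2}/4$, for which we know no closed form. We estimate them $2$-adically. When
$n$ is odd, a Leopoldt point is congruent to a cusp modulo a prime above $2$, and
near it the quotient of $F_{n}$ by the involution is a small perturbation of a
monomial curve. The Wronskians of the monomial curve are Vandermonde
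determinants. Lagrange interpolation shows that the perturbation does little harm
as long as the exponents are spread evenly modulo each power of $2$. What remains
is a question about lattice points in a triangle. For $n = 2^{L}-1$ we answer it
by counting them directly.

For other odd $n$ we treat the lattice point question with exponential sums.
This gives the next theorem, in which we write
\[
\ex(n) := w_{n} - \frac{(n-1)(n-3)}{8} \ge 0.
\]

\begin{restatable}{theorem}{GeneralTheorem}
\label{Theorem:General}
Let $0 < \kappa < 1$ and $\varepsilon > 0$, and let $n$ range over odd integers
that are at least $5$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item The number of $n \le B$ with $n \equiv 3 \pmod 4$ and
$\ex(n) > n^{1+\kappa}$ is $O_{\kappa,\varepsilon}(B^{1-\kappa/2+\varepsilon})$.
\item The number of $n \le B$ with $\ex(n) > n^{2+\kappa}$ is
$O_{\kappa,\varepsilon}(B^{1-\kappa/2+\varepsilon})$.
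\item For every $n$, we have $\ex(n) \le n^{3}\log_{2} n$.
\end{enumerate}
\end{restatable}

Thus Towse's bound is asymptotically exact for almost all $n \equiv 3 \pmod 4$,
and it has the correct exponent for almost all odd $n$. These results fall short
of a full solution of the problem. We obtain the exact weight only in the degrees
of Theorem~\ref{Theorem:Main}, and we prove nothing about even degrees.

Several ingredients are borrowed. Separating the differentials by parity is the
idea behind Theorem~\ref{Theorem:Towse}. The link between Weierstrass points and
the divisibility of a Vandermonde determinant of orders is familiar from the work
of St\"ohr and Voloch \cite{StohrVoloch}. Estimating Lagrange polynomials by
counting nodes in residue classes is the method of Amice \cite{Amice}, and
Lemma~\ref{Lemma:Strassmann} is a form of Strassmann's theorem. We include proofs
of the versions that we use.

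\section{Tools from \texorpdfstring{$2$}{2}-adic analysis}

Throughout, $\nu$ is the valuation on $\QQ_{2}$ with $\nu(2)=1$, and $M$ denotes
one of the integers $2, 4, 8, \dots$.

\subsection{Wronskians and their zeros}

\begin{definition}
Let $V \subseteq \QQ_{2}[[T]]$ be a subspace of finite dimension $N$, and let
$o_{0} < \dots < o_{N-1}$ be the orders in $T$ of its nonzero elements. The
\emph{defect} of $V$ is
\[
\delta(V) := \sum_{i=0}^{N-1} (o_{i}-i).
\]
Put $z := 1+T$ and $\partial := z\,\frac{d}{dT}$, so that
$\partial z^{x} = x z^{x}$ for all $x \in \ZZ$.
\end{definition}

\begin{lemma}
\label{Lemma:Wronskian}
If $f_{0}, \dots, f_{N-1}$ is a basis of $V$, then
$\det(\partial^{i} f_{j})_{0 \le i, j < N}$ has order $\delta(V)$.
\end{lemma}
\begin{proof}
After a change of basis, $f_{j} = T^{o_{j}} + \cdots$. The operator
$\partial^{i}$ is $z^{i}(d/dT)^{i}$ plus terms of lower order, so the determinant
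is a unit times the usual Wronskian. The lowest term of the latter is
$\prod_{i<j}(o_{j}-o_{i})\, T^{\delta(V)}$.
\end{proof}

\begin{definition}
Let $A \subseteq \ZZ_{2}[[y]]$ be the ring of series whose coefficients tend to
zero. For each integer $n$, the substitution $y \mapsto z^{-n}$ defines a ring
homomorphism $A \to \ZZ_{2}[[T]]$.
\end{definition}

\begin{lemma}
\label{Lemma:Strassmann}
Let $n \ge 1$ and $\Delta = \sum d_{i} y^{i} \in A$. Suppose that
$\Delta(z^{-n})$ has finite order $\delta$ in $T$. Then
$\nu(d_{i}) \le \nu(d_{0})$ for some $i \ge \delta$.
\end{lemma}
\begin{proof}
Dividing by a power of $2$, we may assume that some $d_{i}$ is a unit. If
$f = \sum c_{i}y^{i} \in A$ and $f(1)=0$, then
\[
f = (y-1) \sum_{i \ge 0} \Bigl( \sum_{j > i} c_{j} \Bigr) y^{i} \in (y-1)A.
\]
The constant term of $f(z^{-n})$ is $f(1)$, and $z^{-n}-1$ has order $1$. By
induction, $(y-1)^{\delta}$ divides $\Delta$ in $A$. The image of $\Delta$ in
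$A/2A = \mathbf{F}_{2}[y]$ is therefore a nonzero polynomial of degree at least
$\delta$. Take $i$ to be its degree.
\end{proof}

\subsection{Interpolation at a finite set of integers}

\begin{definition}
Let $E$ be a set of $N \ge 1$ integers, and let $\mathcal{M}(E)$ be the set of
$M$ with $M \le \max E - \min E$. For $x \in \ZZ$, define
\begin{align*}
N_{M}(x) &:= \#\{ e \in E : e \equiv x \bmod M \}, \\
D_{M}(E) &:= \max_{x} \left| N_{M}(x) - N/M \right|, \\
\sigma_{M}(E) &:= \sum_{x \bmod M} \left( N_{M}(x) - N/M \right)^{2}.
\end{align*}
For $e \in E$, let
\[
\ell_{e}(x) := \prod_{e' \in E \setminus \{e\}} \frac{x-e'}{e-e'}
\]
be the Lagrange polynomial. Let $\lambda(E)$ be the least integer
$\lambda \ge 0$ such that $2^{\lambda}\ell_{e}(x) \in \ZZ_{2}$ for all $e \in E$
and all $x \in \ZZ$.
\end{definition}

\begin{lemma}
\label{Lemma:Lagrange}
Suppose that $e \in E$ and $x \in \ZZ \setminus E$. Then
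$\nu(\ell_{e}(x)) = \sum_{M} t_{M}$, where
\[
t_{M} := \begin{cases}
0 & \text{if } x \equiv e \pmod M, \\
N_{M}(x) - N_{M}(e) + 1 & \text{otherwise.}
\end{cases}
\]
Moreover, $t_{M} \ge 0$ whenever $M \notin \mathcal{M}(E)$.
\end{lemma}
\begin{proof}
The valuation of a nonzero integer is the number of $M$ that divide it. The
number of factors $e-e'$ divisible by $M$ is $N_{M}(e)-1$. The number of factors
$x-e'$ divisible by $M$ is also $N_{M}(e)-1$ if $x \equiv e \pmod M$, and is
$N_{M}(x)$ otherwise. This gives the formula. If $M \notin \mathcal{M}(E)$, then
$N_{M}(e)=1$.
\end{proof}

\begin{corollary}
\label{Corollary:LambdaDiscrepancy}
$\lambda(E) \le 2 \sum_{M \in \mathcal{M}(E)} D_{M}(E)$.
\end{corollary}
\begin{proof}
For $x \in E$ we have $\ell_{e}(x) \in \{0,1\}$. For other $x$, apply
Lemma~\ref{Lemma:Lagrange} and the inequality $t_{M} \ge -2D_{M}(E)$.
\end{proof}

For a list $\mathbf{x} = (x_{1}, \dots, x_{N})$ of integers, write
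$\Van(\mathbf{x}) := \prod_{i<j}(x_{j}-x_{i})$. We regard $E$ as a list in
increasing order.

\begin{lemma}
\label{Lemma:Vandermonde}
Every list $\mathbf{x}$ of $N$ integers satisfies
\[
\nu(\Van(\mathbf{x})) \ge \nu(\Van(E)) - \frac{1}{2}
\sum_{M \in \mathcal{M}(E)} \sigma_{M}(E).
\]
\end{lemma}
\begin{proof}
The valuation of $\Van(\mathbf{x})$ is the sum over $M$ of the number of pairs
$i<j$ with $x_{i} \equiv x_{j} \pmod M$. By the Cauchy--Schwarz inequality, this
number is at least $(N^{2}/M - N)/2$. For the list $E$ it equals
$(N^{2}/M - N + \sigma_{M}(E))/2$, and it vanishes if $M \notin \mathcal{M}(E)$.
\end{proof}

\section{The canonical series at a Leopoldt point}

From now on, $n = 2a+1 \ge 5$ is odd and $m \in \{n-3, n-4\}$. Rescaling $Z$
identifies $F_{n}$ with the curve
\[
X^{n} + Y^{n} = 2Z^{n}
\]
and a Leopoldt point with $P := (1:1:1)$. This curve and this point are defined
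over $\QQ$. Extending the ground field does not change the gaps, so we may
compute them over $\QQ_{2}$.

\subsection{Even and odd differentials}

\begin{definition}
Define the rational functions
\[
\tau := \frac{X-Y}{X+Y}, \qquad \xi := \frac{2Z}{X+Y}, \qquad
\eta := \frac{4XY}{(X+Y)^{2}} = 1-\tau^{2}.
\]
Let $V_{m}$ be the $\QQ_{2}$-span of the functions $\xi^{j}\eta^{k}$ with
$j, k \ge 0$ and $j+2k \le m$.
\end{definition}

In these coordinates the curve is
\begin{equation}
\label{Equation:Curve}
\xi^{n} = \frac{(1+\tau)^{n} + (1-\tau)^{n}}{2},
\end{equation}
and $P$ is the point $(\tau, \xi) = (0,1)$. Hence $\tau$ is a local parameter at
$P$, and $\xi$ and $\eta$ lie in $1 + \tau^{2}\QQ_{2}[[\tau^{2}]]$. Let
$z = 1+T$ be the $n$th root of $\eta$ with constant term $1$. Then
$T = -\tau^{2}/n + \cdots$, so $\QQ_{2}[[\tau^{2}]] = \QQ_{2}[[T]]$, and we may
speak of the defect of $V_{m}$.

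\begin{proposition}
\label{Proposition:Parity}
The spaces $V_{n-3}$ and $V_{n-4}$ have dimensions $a^{2}$ and $a^{2}-a$. If
$o_{i}$ and $o_{i}'$ are their respective orders in $T$, then the gaps at $P$ are
the integers $2o_{i}+1$ and $2o_{i}'+2$. Consequently,
\begin{equation}
\label{Equation:Excess}
\ex(n) = 2\delta(V_{n-3}) + 2\delta(V_{n-4}).
\end{equation}
\end{proposition}
\begin{proof}
The canonical series of a smooth plane curve of degree $n$ is cut out by the
forms of degree $n-3$. Such a form is uniquely $G + (X-Y)G'$, where $G$ and $G'$
are symmetric in $X$ and $Y$. The symmetric forms of degree $m$ have the basis
$(X+Y)^{m-j-2k}(XY)^{k}Z^{j}$ with $j+2k \le m$, which has
$\lfloor (m+2)^{2}/4 \rfloor$ elements. They remain independent on the curve
because $m<n$. This gives the dimensions.

Since $X+Y$ does not vanish at $P$, dividing by $(X+Y)^{n-3}$ shows that the
orders of the regular differentials at $P$ are the orders in $\tau$ of
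$V_{n-3} \oplus \tau V_{n-4}$. These are the $2o_{i}$ and the $2o_{i}'+1$. With
$N := a^{2}$ and $N' := a^{2}-a$, we get
\[
w_{n} - 2\delta(V_{n-3}) - 2\delta(V_{n-4})
= N(N-1) + (N')^{2} - \binom{N+N'}{2} = \binom{N-N'}{2} = \binom{a}{2},
\]
and $\binom{a}{2} = (n-1)(n-3)/8$.
\end{proof}

\subsection{A nearly monomial basis}

\begin{definition}
Define
\[
C(u) := \sum_{r=0}^{a} (-1)^{a-r} \frac{n}{2r+1} \binom{a+r}{2r} u^{r}
\in \ZZ_{2}[u].
\]
Its constant term is odd. The group $\ZZ_{2}[[u]]^{\times}$ is a pro-$2$ group
and $n$ is odd, so it contains a unique $\varphi$ with $\varphi^{n} = C$.
\end{definition}

\begin{lemma}
\label{Lemma:Xi}
In $\ZZ_{2}[[T]]$ we have $\eta = z^{n}$ and $\xi = z^{a}\varphi(4z^{-n})$.
\end{lemma}
\begin{proof}
The first identity is the definition of $z$. The elements $1+\tau$ and $1-\tau$
have sum $2$ and product $\eta$. By Waring's formula for a sum of two $n$th
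powers, \eqref{Equation:Curve} becomes
\[
\xi^{n} = \frac{1}{2} \sum_{k=0}^{a} (-1)^{k} \frac{n}{n-k} \binom{n-k}{k}
2^{n-2k}\eta^{k}.
\]
Putting $k = a-r$ gives $\xi^{n} = \eta^{a}C(4/\eta)$. Evaluating at $P$ shows
that $C(4)=1$.

The series $\varphi(4y)$ lies in $A$, so $z^{a}\varphi(4z^{-n})$ is an element of
$\ZZ_{2}[[T]]$ whose $n$th power is $\xi^{n}$. Its constant term $\varphi(4)$ is
a root of unity of odd order in $\ZZ_{2}$, and hence equals $1$. The constant term
of $\xi$ is also $1$, so the two series agree.
\end{proof}

\begin{definition}
\label{Definition:Exponents}
Define the set of exponents
\[
E_{m} := \{ aj+nk : j, k \ge 0,\ j+2k \le m \}.
\]
As $a$ is prime to $n$ and $0 \le j < n$, an element $e \in E_{m}$ determines its
pair $(j,k)$; we write $k = k(e)$. For this pair, let $p_{e}(u)$ be the sum of
the terms of degree at most $k$ in $\varphi(u)^{-j}$, and define
$\beta_{e,r} \in \ZZ_{2}$ by
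\[
\varphi(u)^{j} p_{e}(u) = \sum_{r \ge 0} \beta_{e,r} u^{r}.
\]
Thus $\beta_{e,0}=1$, and $\beta_{e,r}=0$ for $1 \le r \le k(e)$.
\end{definition}

Since $aj+nk \le n(j+2k)/2$, we have
\begin{equation}
\label{Equation:Range}
E_{m} \subseteq [0, n^{2}/2).
\end{equation}

\begin{lemma}
\label{Lemma:Basis}
The series $f_{e} := \sum_{r \ge 0} \beta_{e,r} 4^{r} z^{e-nr}$, for
$e \in E_{m}$, form a basis of $V_{m}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lemma:Xi}, $f_{e} = \xi^{j}\eta^{k}p_{e}(4/\eta)$. Here
$\eta^{k}p_{e}(4/\eta)$ is a polynomial in $\eta$ of degree exactly $k$. So the
$f_{e}$ come from the $\xi^{j}\eta^{k}$ by an invertible triangular change of
basis.
\end{proof}

\subsection{Bounding the defect}

\begin{proposition}
\label{Proposition:Defect}
Write $\delta := \delta(V_{m})$ and $\lambda := \lambda(E_{m})$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item If $C(4y) \equiv 1 \pmod{2^{\lambda+1}}$ in $\ZZ_{2}[y]$, then
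$\delta = 0$.
\item We have $\delta \le n\lambda^{2}/2$.
\item We have
$\delta \le \frac{1}{4}\sum_{M \in \mathcal{M}(E_{m})} \sigma_{M}(E_{m})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E := E_{m}$ and $N := \#E$. Define
\begin{equation}
\label{Equation:Delta}
\Delta(y) := \det \Bigl( \sum_{r \ge 0} \beta_{e,r}(4y)^{r}(e-nr)^{h}
\Bigr)_{e \in E,\ 0 \le h < N} = \sum_{i \ge 0} d_{i}y^{i} \in A.
\end{equation}
Then $d_{0} = \Van(E) \ne 0$. The determinant $\det(\partial^{h}f_{e})$ is a
power of $z$ times $\Delta(z^{-n})$, so $\Delta(z^{-n})$ has order $\delta$ by
Lemmas~\ref{Lemma:Wronskian} and~\ref{Lemma:Basis}. Using
Lemma~\ref{Lemma:Strassmann}, fix an index $i$ with
\begin{equation}
\label{Equation:Index}
i \ge \delta \qquad \text{and} \qquad \nu(d_{i}/d_{0}) \le 0.
\end{equation}

The columns in \eqref{Equation:Delta} correspond to the basis
$1, x, \dots, x^{N-1}$ of the polynomials of degree less than $N$. Changing to the
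basis of Lagrange polynomials yields
\begin{equation}
\label{Equation:Fredholm}
\frac{\Delta(y)}{d_{0}} = \det(I+K(y)), \qquad \text{where} \qquad
K_{e,e'}(y) := \sum_{r > k(e)} \beta_{e,r}(4y)^{r}\,\ell_{e'}(e-nr).
\end{equation}

\begin{enumerate}[label=\upshape(\arabic*)]
\item The $n$th power map is bijective on the pro-$2$ group
$1+2^{\lambda+1}\ZZ_{2}[[y]]$, so this group contains $\varphi(4y)$. It then
contains all powers of $\varphi(4y)$ and their truncations. Hence
$2^{\lambda+1}$ divides $\beta_{e,r}4^{r}$ for every $r \ge 1$, and all entries of
$K(1)$ lie in $2\ZZ_{2}$. By \eqref{Equation:Fredholm}, $\Delta(1) \ne 0$. This
is the constant term of $\Delta(z^{-n})$, so $\delta=0$.

\item We may assume that $i>0$. Expand $\det(I+K)$ as the sum of the principal
minors $\det K_{S}$ over the subsets $S \subseteq E$. If $\#S = s$, then the
coefficient of $y^{i}$ in $\det K_{S}$ has valuation at least $2i - \lambda s$.
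This coefficient is zero unless $i \ge \sum_{e \in S}(k(e)+1)$. The function
$k(e)$ takes each value at most $n$ times, so
\[
\sum_{e \in S} (k(e)+1) \ge \frac{1}{n} + \frac{2}{n} + \dots + \frac{s}{n}
\ge \frac{s^{2}}{2n}.
\]
By \eqref{Equation:Index}, there is therefore an $s$ with $2i \le \lambda s$ and
$s^{2} \le 2ni$. It follows that $4i^{2} \le 2n\lambda^{2}i$, and so
$\delta \le i \le n\lambda^{2}/2$.

\item Expanding \eqref{Equation:Delta} by linearity in each row shows that
$d_{i}$ is $4^{i}$ times a $\ZZ_{2}$-linear combination of Vandermonde
determinants of lists of $N$ integers. By Lemma~\ref{Lemma:Vandermonde},
\[
\nu(d_{i}/d_{0}) \ge 2i - \frac{1}{2}\sum_{M \in \mathcal{M}(E)} \sigma_{M}(E).
\]
Now apply \eqref{Equation:Index}. \qedhere
\end{enumerate}
\end{proof}

\section{The distribution of the exponents modulo powers of
\texorpdfstring{$2$}{2}}

\subsection{The case \texorpdfstring{$n = 2^{L}-1$}{n = 2\^{}L - 1}}

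In this subsection, $L \ge 3$, $Q := 2^{L-1}$ and $n = 2Q-1$. Thus $a = Q-1$, and
$m = 2Q-2-d$ with $d \in \{2,3\}$. The counting functions $N_{M}$ refer to the set
$E_{m}$.

\begin{lemma}
\label{Lemma:Congruence}
$C(4y) \equiv 1 \pmod{2^{L}}$.
\end{lemma}
\begin{proof}
As $a$ is odd, the constant term is $-n = 1-2^{L}$. Let $1 \le r \le a$. The
product
\[
(2r)!\binom{a+r}{2r} = (Q+r-1)(Q+r-2) \cdots (Q-r)
\]
has $Q$ among its factors, and $\nu((2r)!) \le 2r-1$. So the coefficient of
$y^{r}$ in $C(4y)$ has valuation at least $(L-1)-(2r-1)+2r = L$.
\end{proof}

The exponents are almost perfectly distributed modulo $Q$, but not modulo higher
powers of $2$. The next lemma shows that the worst irregularities at the moduli
$R$ and $QR$ offset one another.

\begin{lemma}
\label{Lemma:TwoScales}
Let $R \in \{2, 4, \dots, Q\}$. Any two values of the function
$x \mapsto N_{R}(x) + N_{QR}(x)$ differ by at most $2$.
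\end{lemma}
\begin{proof}
Putting $t = j+k$ gives $aj+nk = (Q-1)t + Qk$, and the conditions on $(j,k)$
become $0 \le k \le \min\{t, m-t\}$. So $E_{m}$ is a disjoint union of arithmetic
progressions of difference $Q$, one for each $t \in [0,m]$. The $t$th progression
lies in the class of $-t$ modulo $Q$ and has
\[
l_{t} := \min\{t, m-t\} + 1
\]
terms. Put $l_{t} := 0$ for $t>m$. Since $m < 2Q$, the class of $-t$, for
$0 \le t < Q$, contains only the progressions indexed by $t$ and $t+Q$. Their
lengths are
\begin{equation}
\label{Equation:Lengths}
(l_{t}, l_{t+Q}) = \begin{cases}
(t+1,\ Q-d-1-t) & \text{if } 0 \le t < Q-d, \\
(Q-d+1,\ 0) & \text{if } Q-d \le t \le Q-2, \\
(Q-d,\ 0) & \text{if } t = Q-1.
\end{cases}
\end{equation}

Fix $x$, and choose $t \in [0, Q-1]$ with $x \equiv -t \pmod Q$. Let $\chi := 1$
if $R$ divides $t+1+i$ for some $i \in [1, d-1]$, and let $\chi := 0$ otherwise.
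There is at most one such $i$, because $d \le 3$. Summing
\eqref{Equation:Lengths} over a class modulo $R$ gives
\[
N_{R}(x) = (Q-d)Q/R + \chi.
\]
So it is enough to prove that
\begin{equation}
\label{Equation:Claim}
Q/R - 1 \le N_{QR}(x) + \chi \le Q/R + 1.
\end{equation}
Write $l := l_{t}$ and $l' := l_{t+Q}$. A progression of difference $Q$ runs
cyclically through $R$ classes modulo $QR$, so
\begin{equation}
\label{Equation:FloorCeiling}
\lfloor l/R \rfloor + \lfloor l'/R \rfloor \le N_{QR}(x) \le
\lceil l/R \rceil + \lceil l'/R \rceil.
\end{equation}

\begin{enumerate}[label=\textbf{Case~\Alph*:}, leftmargin=*, itemindent=25pt]
\item $t \ge Q-d$

Here $l'=0$ and $Q-d \le l < Q$, so $N_{QR}(x) \le Q/R$. If $d \le R$, then
$N_{QR}(x) \ge Q/R-1$. Otherwise $(d,R) = (3,2)$, in which case $\chi=1$ and
$N_{QR}(x) \ge Q/R-2$. Either way, \eqref{Equation:Claim} holds.

\item $t < Q-d$ and $\chi = 1$

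Here $l = t+1$ and $l+l' = Q-d$. For some $i \in [1,d-1]$, the integers $l+i$ and
$l'+d-i$ are multiples of $R$ with sum $Q$. So the right side of
\eqref{Equation:FloorCeiling} is at most $Q/R$. The left side is an integer that
is at least
\[
\frac{Q-d-2(R-1)}{R} > \frac{Q}{R}-3.
\]
Hence $Q/R-2 \le N_{QR}(x) \le Q/R$, which is \eqref{Equation:Claim}.

\item $t < Q-d$ and $\chi = 0$

Again $l = t+1$ and $l+l' = Q-d$. The right side of
\eqref{Equation:FloorCeiling} is at most $(Q-d+2(R-1))/R$, which is less than
$Q/R+2$. Since $\chi=0$, the remainder of $l$ on division by $R$ is at most
$R-d$. So the left side is at least
\[
\frac{Q-d-(R-d)-(R-1)}{R} > \frac{Q}{R}-2.
\]
Both sides are integers, and \eqref{Equation:Claim} follows. \qedhere
\end{enumerate}
\end{proof}

\begin{proposition}
\label{Proposition:LambdaMersenne}
$\lambda(E_{m}) \le L-1$.
\end{proposition}
\begin{proof}
Let $e \in E_{m}$ and $x \in \ZZ \setminus E_{m}$, and define $t_{M}$ as in
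Lemma~\ref{Lemma:Lagrange}. By \eqref{Equation:Range}, $t_{M} \ge 0$ for
$M \ge 2Q^{2}$. The remaining moduli $2, 4, \dots, Q^{2}$ fall into the $L-1$
pairs $\{R, QR\}$ with $R \in \{2, 4, \dots, Q\}$. We claim that
$t_{R}+t_{QR} \ge -1$ for each pair.

If $x \equiv e \pmod{QR}$, then both terms are zero. If not, then
$t_{QR} = N_{QR}(x)-N_{QR}(e)+1$ and $t_{R} \ge N_{R}(x)-N_{R}(e)$, so the claim
follows from Lemma~\ref{Lemma:TwoScales}. Adding up,
$\nu(\ell_{e}(x)) \ge -(L-1)$.
\end{proof}

\subsection{Arbitrary odd degrees}

We return to an arbitrary odd $n \ge 5$. Putting $b = j+2k$ in
Definition~\ref{Definition:Exponents} gives
\begin{equation}
\label{Equation:Rows}
E_{m} = \{ ab+k : 0 \le b \le m,\ 0 \le k \le b/2 \},
\end{equation}
with each element listed once.

\begin{lemma}
\label{Lemma:SigmaTrivial}
For every $M$, we have $\sigma_{M}(E_{m}) \le n^{3}/2$.
\end{lemma}
\begin{proof}
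Let $J$ be a set of $l$ consecutive integers, and let $\rho$ be the remainder of
$l$ on division by $M$. Then $\sigma_{M}(J) = \rho(1-\rho/M) \le l$. By
\eqref{Equation:Rows}, $E_{m}$ is a disjoint union of $m+1$ such sets with
$l \le a$. The triangle inequality for the Euclidean norm gives
$\sigma_{M}(E_{m}) \le (m+1)^{2}a \le n^{3}/2$.
\end{proof}

On average over $n$, much more is true.

\begin{proposition}
\label{Proposition:Average}
Let $B \ge 5$, $M \le B^{2}$ and $\varepsilon>0$. Take $m = n-3$ for all $n$, or
$m = n-4$ for all $n$. Then
\[
\sum_{\substack{5 \le n \le B \\ n \equiv 3 \bmod 4}} D_{M}(E_{m})
\ll_{\varepsilon} B^{1+\varepsilon}
\qquad \text{and} \qquad
\sum_{\substack{5 \le n \le B \\ n \text{ odd}}} D_{M}(E_{m})
\ll_{\varepsilon} B^{1+\varepsilon}\Bigl(1+\frac{B}{M}\Bigr).
\]
\end{proposition}
\begin{proof}
Write $\mathbf{e}(\theta) := \exp(2\pi\sqrt{-1}\,\theta)$, let $\|\theta\|$ be
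the distance from $\theta$ to $\ZZ$, and put
$\mu(\theta) := \min\{B, 1/\|\theta\|\}$. A sum of at most $B$ consecutive powers
of $\mathbf{e}(\theta)$ has absolute value at most $\mu(\theta)$.

\begin{enumerate}[label=\textbf{Step \arabic*:}, leftmargin=*, itemindent=25pt]
\item \textit{For $n \le B$, the sum
$G(\theta) := \sum_{e \in E_{m}} \mathbf{e}(e\theta)$ satisfies}
\begin{equation}
\label{Equation:G}
|G(\theta)| \le \mu(\theta)\bigl( \mu(a\theta) + 2\mu(n\theta) \bigr).
\end{equation}

Use \eqref{Equation:Rows}. If $\|\theta\| < 1/B$, then summing over $b$ for each
fixed $k$ gives $|G(\theta)| \le B\mu(a\theta) = \mu(\theta)\mu(a\theta)$.
Otherwise we sum over $k$ first and obtain
\[
(1-\mathbf{e}(\theta))\,G(\theta) = \sum_{b=0}^{m} \mathbf{e}(ab\theta) -
\sum_{b=0}^{m} \mathbf{e}\bigl( (ab + \lfloor b/2 \rfloor + 1)\theta \bigr).
\]
Separating even and odd $b$ splits the last sum into two geometric progressions
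with ratio $\mathbf{e}((2a+1)\theta) = \mathbf{e}(n\theta)$. Since
$|1-\mathbf{e}(\theta)| \ge \|\theta\| = 1/\mu(\theta)$, we get
\eqref{Equation:G}.

\item \textit{We have $D_{M}(E_{m}) \le 4S(a) + 4S(n)$, where}
\[
S(c) := \frac{1}{M} \sum_{h=1}^{M/2} \mu(h/M)\,\mu(ch/M).
\]

By orthogonality of characters,
\[
N_{M}(x) - \frac{\#E_{m}}{M} = \frac{1}{M}\sum_{h=1}^{M-1} G(h/M)\,
\mathbf{e}(-hx/M).
\]
Now use $|G(1-\theta)| = |G(\theta)|$ and \eqref{Equation:G}.

\item \textit{We sum $S(c)$ over $1 \le c \le B$.}

Group the pairs $(c,h)$ according to the product $q := ch$, which is at most
$BM \le B^{3}$. By the divisor bound, each $q$ comes from
$O_{\varepsilon}(B^{\varepsilon/2})$ pairs. As $1/h = c/q \le B/q$,
\[
\frac{\mu(h/M)}{M} = \min\Bigl\{ \frac{B}{M}, \frac{1}{h} \Bigr\} \le
\frac{B}{\max\{M,q\}}.
\]
Therefore
\begin{equation}
\label{Equation:SumS}
\sum_{c \le B} S(c) \ll_{\varepsilon} B^{1+\varepsilon/2} \sum_{1 \le q \le BM}
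\frac{\mu(q/M)}{\max\{M,q\}}.
\end{equation}
For each integer $t \ge 0$, the sum of $\mu(q/M)$ over $tM < q < (t+1)M$ is
$O(M\log M)$, and $\max\{M,q\} \ge M\max\{1,t\}$ in this range. So the $q$ not
divisible by $M$ contribute $O((\log B)^{2})$ to the sum on the right of
\eqref{Equation:SumS}. The multiples $q = tM$ contribute
$\sum_{t \le B} B/(tM) = O(B(\log B)/M)$. Together with Step 2, this proves the
second estimate.

If $c$ is odd, then $M$ does not divide $ch$, because $0<h<M$. So the multiples of
$M$ may be left out when we sum over odd $c$ only. When $n \equiv 3 \pmod 4$, both
$a$ and $n$ are odd, and the first estimate follows. \qedhere
\end{enumerate}
\end{proof}

\section{Weights of the Leopoldt points}

\subsection{The main theorem}

\MainTheorem*

\begin{proof}
Let $m \in \{n-3,n-4\}$. By Proposition~\ref{Proposition:LambdaMersenne},
$\lambda(E_{m})+1 \le L$, so Lemma~\ref{Lemma:Congruence} supplies the hypothesis
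of Proposition~\ref{Proposition:Defect}(1). Hence $\delta(V_{m})=0$ for both
values of $m$. By Proposition~\ref{Proposition:Parity}, the gaps are
\[
1, 3, \dots, 2a^{2}-1 \qquad \text{and} \qquad 2, 4, \dots, 2a^{2}-2a,
\]
and $\ex(n)=0$. Substituting $a = (n-1)/2$ gives both assertions.
\end{proof}

\subsection{Bounds in the other odd degrees}

\GeneralTheorem*

\begin{proof}
Below, $m$ runs over $n-3$ and $n-4$. By \eqref{Equation:Range}, every
$M \in \mathcal{M}(E_{m})$ is less than $n^{2}$, so there are at most
$2\log_{2} n$ of them.

\begin{enumerate}[label=\upshape(\arabic*)]
\item By \eqref{Equation:Excess}, Proposition~\ref{Proposition:Defect}(2) and
Corollary~\ref{Corollary:LambdaDiscrepancy},
\[
\sqrt{\ex(n)} \le \sqrt{n} \sum_{m} \lambda(E_{m}) \le 2\sqrt{n} \sum_{m}
\sum_{M < n^{2}} D_{M}(E_{m}).
\]
The first estimate of Proposition~\ref{Proposition:Average}, with $\varepsilon/2$
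in place of $\varepsilon$, now gives
\[
\sum_{\substack{5 \le n \le B \\ n \equiv 3 \bmod 4}} \sqrt{\ex(n)}
\ll_{\varepsilon} B^{3/2+\varepsilon}.
\]
An $n \in (B/2, B]$ with $\ex(n) > n^{1+\kappa}$ adds at least
$(B/2)^{(1+\kappa)/2}$ to this sum. So there are
$O(B^{1-\kappa/2+\varepsilon})$ such $n$. Replace $B$ by $B/2, B/4, \dots$ and add
the results.

\item We have $\sigma_{M}(E_{m}) \le M D_{M}(E_{m})^{2}$. By
\eqref{Equation:Excess} and Proposition~\ref{Proposition:Defect}(3),
\[
\sqrt{\ex(n)} \le \sum_{m} \sum_{M < n^{2}} \sqrt{M}\, D_{M}(E_{m}).
\]
Since $\sqrt{M}(1+B/M) \le 2B$ for $M \le B^{2}$, the second estimate of
Proposition~\ref{Proposition:Average} gives
\[
\sum_{\substack{5 \le n \le B \\ n \text{ odd}}} \sqrt{\ex(n)}
\ll_{\varepsilon} B^{2+\varepsilon}.
\]
We conclude as in (1).

\item By \eqref{Equation:Excess}, Proposition~\ref{Proposition:Defect}(3) and
Lemma~\ref{Lemma:SigmaTrivial},
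\[
\ex(n) \le \frac{1}{2} \sum_{m} \sum_{M \in \mathcal{M}(E_{m})}
\sigma_{M}(E_{m}) \le 2\log_{2} n \cdot \frac{n^{3}}{2} = n^{3}\log_{2} n.
\qedhere
\]
\end{enumerate}
\end{proof}

\begin{remark}
When $n \equiv 1 \pmod 4$, the exponent $aj+nk$ has the parity of $k$. The even
elements of $E_{n-3}$ then outnumber the odd ones by $a$, so
$D_{2}(E_{n-3}) = a/2$. This is why Theorem~\ref{Theorem:General}(1) is limited
to $n \equiv 3 \pmod 4$. When $n$ is even, the series $\eta^{1/n}$ is no longer
$2$-adically integral in $\tau$, and we have no substitute for
Lemma~\ref{Lemma:Xi}.
\end{remark}

\end{document}
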